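\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathbb O}
\newcommand{\OC}{\mathbb O_{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ks}{\mathscr K}

\title[Schur functions in the octonionic setting]{Realization and interpolation of Schur functions in the octonionic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur functions, realization, octonions, slice hyperholomorphic functions, para-linear operators, Nevanlinna--Pick interpolation}
\subjclass{47A48, 47A57, 30G35, 17A35}

\begin{document}
\maketitle
\tableofcontents

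\begin{abstract}
We remove associativity from the realization theorem for slice hyperholomorphic Schur functions. A function on the octonionic unit ball is a Schur function if and only if it is the transfer function of a symmetric unitary octonionic operator matrix, and we prove uniqueness under minimality. The quaternionic theorem follows as a special case, but its literal translation is false. Without symmetry one only gets the bound $\sqrt2$, which is sharp, and some rational Schur functions have no closely outer connected coisometric realization by an octonionic matrix. We also decide, in terms of explicit Pick matrices, when a function given on an arbitrary subset of the ball has a realization. This solves the octonionic Nevanlinna--Pick problem.
\end{abstract}

\section{Introduction}

In this paper we extend the realization theory of Schur functions to the octonions $\Oc$, the last of the four normed division algebras. The tools come from two areas, operator models and non-associative function theory, and we recall what is needed from each.

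A classical Schur function is an analytic function bounded by $1$ in the open unit disk $\mathbb D$. These are exactly the functions $D+zC(I-zA)^{-1}B$ for which
\begin{equation}\label{U}
U=\begin{pmatrix}A&B\\ C&D\end{pmatrix}
\end{equation}
is coisometric; see \cite{adrs}. Alpay, Colombo and Sabadini \cite[Theorem 7.2]{acs} proved the quaternionic counterpart. A function $s$ is a Schur multiplier if and only if $s(p)=\sum p^ns_n$ with
\begin{equation}\label{weak}
s_0=D1,\qquad s_n=CA^{n-1}B1\quad(n\ge1),
\end{equation}
where $U$ is a right linear coisometry. Moreover $U$ can be chosen closely outer connected, and is then essentially unique. Alpay, Bolotnikov, Colombo and Sabadini \cite{abcs} identified the Schur multipliers with the slice hyperholomorphic functions bounded by $1$, and solved the quaternionic Nevanlinna--Pick problem. Indefinite, operator-valued and multivariable versions can be found in \cite{pontryagin,book,gleason}.

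All of these works use associativity, in particular through the fact that $s(p)=0$ implies $(s\star f)(p)=0$. This fails over $\Oc$ \cite{camshaft}. Octonionic slice hyperholomorphic functions were introduced in \cite{gs}; see also \cite{gp}. For them one has a boundary Schwarz lemma \cite{wang}, a Hardy space \cite{cks} and, very recently, a corona theorem \cite{xu}. The operators which replace right linear ones are the para-linear operators of Huo and Ren \cite{hr}, whose isometries are studied in \cite{hrx}. We know of no earlier realization theorem or Pick theorem in this setting. Our results are as follows.

$(1)$ Octonionic Schur functions are exactly the functions \eqref{weak} with $U$ a \emph{symmetric} para-linear coisometry. Such a $U$ is unitary, can be chosen closely connected, and is then unique as a real colligation (Theorem \ref{main}). The theorem of \cite{acs} follows (Remark \ref{quat}).

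$(2)$ The statement one would first hope for is that of \cite{acs}, with ``para-linear'' in place of ``right linear''. We disprove it. If symmetry is dropped, the best bound on $s$ is $\sqrt2$ (Theorem \ref{sqrt2}). Also, the closely outer connected realization of a Schur function in general admits no para-linear structure (Theorem \ref{nogo}).

$(3)$ The function need not be given on the whole ball. A function on an arbitrary subset has a realization if and only if certain explicit Pick matrices are positive semidefinite. For finitely many nodes, the interpolant is unique if and only if the Pick matrix is singular (Theorem \ref{pick}).

Several ideas are borrowed. Left multiplication by the stem function is the main tool of Xu \cite{xu}, and Lemma \ref{lie}(a) is essentially contained in \cite[Lemma 3.4]{xu}. Contractive projections onto spin factors, as in Lemma \ref{lie}(c), are classical \cite{es}. Building a unitary colligation from a Herglotz measure goes back to Clark \cite{clark}, and dividing an interpolation problem by an inner function to Sarason \cite{sarason}.

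Five sections follow this introduction. Section \ref{prelim} contains the preliminaries. Section \ref{real} proves the realization theorem, and Section \ref{sharp} the two negative results. Section \ref{interp} treats arbitrary subsets of the ball, and the last section lists some questions left open.

\section{Slice hyperholomorphic functions and para-linear operators}\label{prelim}

Let $e_0=1,e_1,\dots,e_7$ be an orthonormal basis of $\Oc=\R^8$. Let $\B$ be the open unit ball and $\mathbb S$ the sphere of imaginary units. We write $X^t$, $\overline X$ and $X^*$ for the transpose, complex conjugate and adjoint of a matrix. The matrices $L_av=av$ satisfy
\begin{equation}\label{cliff}
L_a^t=L_{\bar a},\qquad L_a^tL_b+L_b^tL_a=2\langle a,b\rangle I .
\end{equation}
We put $L_j=L_{e_j}$. For $w=\alpha+i\beta$ in $\OC=\Oc\otimes\mathbb C=\mathbb C^8$ we put $L_w=L_\alpha+iL_\beta$ and $w^\sharp=\alpha-i\beta$.

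The slice hyperholomorphic functions on $\B$ are the convergent series $s(p)=\sum p^ns_n$ with $s_n\in\Oc$; see \cite{gs}. We call $s$ a \emph{Schur function} if in addition $|s|\le1$. The \emph{stem function} of $s$ is $\hat s(z)=\sum z^ns_n$, $z\in\mathbb D$, and
\begin{equation}\label{stem}
\hat s(x+iy)=\alpha+i\beta\quad\Longrightarrow\quad s(x+Jy)=\alpha+J\beta\quad(J\in\mathbb S).
\end{equation}
Stem functions are the holomorphic maps $F:\mathbb D\to\OC$ with $F(\bar z)=F(z)^\sharp$. The product $s\star f$ has coefficients $\sum_m s_mf_{n-m}$, and $\mathbf H_2$ is the space of series with $\sum|f_n|^2<\infty$.

We give $\OC$ the Lie norm
\[
\|\alpha+i\beta\|^2=|\alpha|^2+|\beta|^2+2|\alpha\wedge\beta| ,
\]
where $|\alpha\wedge\beta|$ is the area of the parallelogram on $\alpha,\beta$. It is invariant under $\sharp$, under unimodular scalars and under real orthogonal matrices.

\begin{La}\label{lie}
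Let $w=\alpha+i\beta\in\OC$.

{\rm(a)} $\|w\|=\max_{J\in\mathbb S}|\alpha+J\beta|=\|L_w\|$. Hence $\sup_\B|s|=\sup_{\mathbb D}\|\hat s\|=\sup_{\mathbb D}\|L_{\hat s}\|$.

{\rm(b)} If $L_w$ is invertible, then $L_w^{-1}=L_{w'}$ for some $w'\in\OC$.

{\rm(c)} The map $\Pi X=\frac18\sum_{j=0}^7\operatorname{tr}(L_j^tX)e_j$ from $\mathbb C^{8\times8}$ to $\OC$ satisfies $\Pi L_w=w$ and $\|\Pi X\|\le\|X\|$.
\end{La}

\begin{proof}
As $J$ runs through $\mathbb S$, the vector $J\beta$ runs through all vectors of length $|\beta|$ orthogonal to $\beta$. This gives the first equality in (a). After multiplication by a unimodular scalar, any element of $\OC$ has the form $au+ibv$, with $u,v\in\Oc$ orthonormal and $a,b\ge0$. Its Lie norm is then $a+b$. Now $L_{au+ibv}=L_u(aI+ibL_u^tL_v)$, and $L_u^tL_v$ is real, skew and orthogonal. So the singular values are $a+b$ and $|a-b|$, each four times. This proves (a).

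By \eqref{cliff}, $L_w^tL_w$ is a scalar matrix and $L_w^t=L_{\bar\alpha+i\bar\beta}$, which gives (b).

The equality $\Pi L_w=w$ follows from $\operatorname{tr}L_a^tL_b=8\langle a,b\rangle$. For the bound we may assume $\Pi X=au+ibv$ as above. Then $a+b=\frac18\operatorname{tr}(L_{u-iv}^tX)\le\|X\|$, since $L_{u-iv}$ has trace norm $8$.
\end{proof}

We shall use some standard facts on the Clifford algebra $\Cl$ with anticommuting generators $\gamma_1,\dots,\gamma_7$, where $\gamma_j^2=-1$ and $\gamma_j^*=-\gamma_j$; see \cite[Chapter I]{lm}. We put $\gamma_0=1$, identify $\Cl$ with $\Lambda\R^7$ as a vector space, and write $\Cl_{\le k}$ for the elements of degree at most $k$. The $*$-representation $\pi(\gamma_j)=L_j$ satisfies $L_1\cdots L_7=\pm I$ and maps $\Cl_{\le3}$ bijectively onto $\R^{8\times8}$. We call the preimage in $\Cl_{\le3}$ of a matrix its \emph{lift}. Degrees $0$ and $3$ give symmetric matrices, degrees $1$ and $2$ give skew matrices, and degrees $1,2,3$ give traceless matrices. If $r$ is the automorphism of $\Cl$ which changes the sign of $\gamma_7$ and fixes the other generators, then $\pi\oplus\pi r$ is faithful.

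\begin{Dn}
A \emph{colligation} is a real linear contraction \eqref{U} on $\Ks=\Hs\oplus\Oc$, where $\Hs$ is a real Hilbert space. Its transfer function is the $8\times8$ matrix function $S_U(z)=D+zC(I-zA)^{-1}B$. It \emph{realizes} $s$ if $S_U=L_{\hat s}$, that is, if
\[
Dv=s_0v,\qquad CA^{n-1}Bv=s_nv\qquad(n\ge1,\ v\in\Oc).
\]
It is \emph{closely outer connected} if the ranges of the $A^{*n}C^*$ span a dense subspace of $\Hs$. It is \emph{closely connected} if they do so together with the ranges of the $A^nB$.

It is \emph{para-linear} if $\Hs=\Hs_0\otimes\Oc$ and $U=\sum_{j=0}^7U_j\otimes L_j$, with bounded operators $U_j$ on the real Hilbert space $\Ks_0=\Hs_0\oplus\R$. It is \emph{symmetric} if moreover $U_j^*=U_j$ for all $j$.
\end{Dn}

In an orthonormal basis of $\Ks_0$, a para-linear $U$ is an octonionic matrix $(u_{jk})$ acting on columns, and symmetry means $u_{jk}=u_{kj}$. Over the quaternions, \eqref{weak} is equivalent to realization by right linearity. Over $\Oc$ it is weaker.

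Let $\iota:\Oc\to\Ks$ be the inclusion. The \emph{moments} of $U$ are $K_n=\iota^*U^n\iota$, $n\ge0$, and we set $K_{-n}=K_n^t$.

\begin{La}\label{moments}
{\rm(a)} We have $\sum_{n\ge0}z^nK_n=(I-zS_U(z))^{-1}$. The colligation realizes some function if and only if $K_n=L_{c_n}$ with $c_n\in\Oc$ for all $n$. That function is then a Schur function.

{\rm(b)} $U$ is closely outer connected if and only if the ranges of $U^{*n}\iota$, $n\ge0$, span a dense subspace of $\Ks$. A unitary $U$ is closely connected if and only if this holds with $n\in\mathbb Z$.
\end{La}

\begin{proof}
The Schur complement of $I-zA$ in $I-zU$ is $I-zS_U(z)$, which gives the formula. The second claim follows from Lemma \ref{lie}(b). The transfer function of a contraction is contractive in $\mathbb D$, so Lemma \ref{lie}(a) gives the third. For (b), induction shows that the ranges of $\iota,U^*\iota,\dots,U^{*n}\iota$ span the same space as $\Oc$ and the ranges of $C^*,\dots,A^{*(n-1)}C^*$. The same holds for $U$ and the $A^kB$.
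\end{proof}

\section{Realizations of octonionic Schur functions}\label{real}

We now state the main result. Two colligations are \emph{equivalent} if they are intertwined by $W\oplus I$, where $W$ is a real linear isometry from one state space onto the other.

\begin{Tm}\label{main}
For a function $s:\B\to\Oc$ the following are equivalent.

$(1)$ $s$ is a Schur function.

$(2)$ $s$ is a power series and $f\mapsto s\star f$ is a contraction of $\mathbf H_2$.

$(3)$ $s(p)=\sum p^ns_n$, where \eqref{weak} holds for a symmetric para-linear coisometric colligation.

$(4)$ $s$ is realized by a coisometric colligation.

Every colligation as in $(3)$ is unitary and realizes $s$. It can be chosen closely connected, and the colligation in $(4)$ can be chosen closely outer connected. With these choices, each of the two is unique up to equivalence.
\end{Tm}

The quaternionic proof takes the de Branges--Rovnyak space as state space. Section \ref{sharp} shows that this cannot give a para-linear colligation. We instead write the moments as the moments of a scalar measure carried by a curve in the unit sphere of $\Oc$, and let $U$ be multiplication by the variable. We begin with two lemmas.

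\begin{La}\label{sym}
A symmetric para-linear coisometry $U$ is unitary, and all its powers are para-linear.
\end{La}

\begin{proof}
Writing $[\,\cdot,\cdot\,]$ for the commutator, we have
\[
UU^*=\sum_{j=0}^7U_j^2\otimes I+\sum_{j=1}^7[U_j,U_0]\otimes L_j-\sum_{1\le j<k\le7}[U_j,U_k]\otimes L_jL_k .
\]
The matrices $I,L_j,L_jL_k$ are linearly independent, so the $U_j$ commute. Thus $U$ commutes with $U^*=2U_0\otimes I-U$, and is unitary. Finally $U^{n+1}=2(U_0\otimes I)U^n-U^{n-1}$, and the last claim follows by induction.
\end{proof}

In the next lemma, ``even'' and ``odd'' refer to the map $\theta\mapsto-\theta$ of $\mathbb T=\R/2\pi\mathbb Z$.

\begin{La}\label{herglotz}
Let $s$ be a Schur function, and write $(I-zL_{\hat s(z)})^{-1}=\sum_{n\ge0}z^nL_{c_n}$. There are a probability measure $\mu$ on $\mathbb T$ and an even Borel function $J:\mathbb T\to\mathbb S$ such that
\[
c_n=\int\lambda(\theta)^n\,d\mu(\theta)\quad(n\ge0),\qquad\text{where }\lambda(\theta)=\cos\theta+J(\theta)\sin\theta .
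\]
\end{La}

\begin{proof}
The $c_n\in\Oc$ exist by Lemma \ref{lie}(a),(b). Put $c_{-n}=\bar c_n$ and $S=L_{\hat s}$. The function $(I+zS)(I-zS)^{-1}$ has nonnegative real part, so for $0<\varrho<1$
\[
\sum_{n\in\mathbb Z}\varrho^{|n|}e^{-in\theta}L_{c_n}\ge0 .
\]
As $\varrho\to1$, these densities converge weakly to a positive matrix measure $\Sigma$ with $\int e^{in\theta}d\Sigma=L_{c_n}$. The values of $\Sigma$ are Hermitian matrices $L_w$, so they have the form $aI-iL_m$ with $a$ real and $m$ purely imaginary in $\Oc$. Hence
\[
d\Sigma=(I-iL_{m(\theta)})\,d\nu,\qquad \nu=\tfrac18\operatorname{tr}\Sigma,\qquad |m|\le1 .
\]
Since the matrices $L_{c_n}$ are real, $\nu$ is even and $m$ can be taken odd. Therefore $c_n=\int(\cos n\theta+m\sin n\theta)\,d\nu$.

Write $m=\tau J$, where $J$ is even with values in $\mathbb S$ and $\tau$ is odd with values in $[-1,1]$. Put $d\mu=(1+\tau)\,d\nu$. Odd functions have $\nu$-integral zero, so $\mu$ is a probability measure and
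\[
\int\lambda^nd\mu=\int(\cos n\theta+J\sin n\theta)(1+\tau)\,d\nu=c_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map in $(2)$ is the real block Toeplitz operator with symbol $L_{\hat s}$. Its norm is that of its complexification, namely $\sup_{\mathbb D}\|L_{\hat s}\|$. So $(1)\Leftrightarrow(2)$ by Lemma \ref{lie}(a). Lemma \ref{moments} gives $(4)\Rightarrow(1)$.

Assume $(3)$. By Lemma \ref{sym}, $U$ is unitary and its moments have the form $L_{c_n}$. Hence $U$ realizes some function. Applying the coefficients of $S_U$ to $1$ shows that this function is $s$. Thus $(3)\Rightarrow(4)$.

Assume $(1)$, and take $\mu,\lambda$ from Lemma \ref{herglotz}. Let $\Ks_0=L^2(\mu;\R)$, let $\Hs_0$ be the orthogonal complement of the constants, and define
\[
(Uf)(\theta)=\lambda(\theta)f(\theta),\qquad f\in\Ks=L^2(\mu;\Oc).
\]
Then $U$ is unitary. It is para-linear and symmetric, since $U_j$ is multiplication by the $j$-th coordinate of $\lambda$. By alternativity $L_\lambda^n=L_{\lambda^n}$, so the moments are $L_{c_n}$ and $U$ realizes $s$. This proves $(3)$.

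To see that this $U$ is closely connected, let $f$ be orthogonal to the range of $U^n\iota$ for every $n\in\mathbb Z$. Then $\int\lambda^nf\,d\mu=0$ for all $n\in\mathbb Z$, that is,
\[
\int\cos n\theta\,f\,d\mu=0,\qquad\int\sin n\theta\,Jf\,d\mu=0 .
\]
So the vector measure $f\mu$ is odd and $(Jf)\mu$ is even. Since $J$ is even and invertible, $f\mu$ is also even, and $f=0$.

Next let $V$ be the restriction of $U^*$ to the closed span of the ranges of $U^{*n}\iota$, $n\ge0$. Then $V^*$ is a closely outer connected coisometry with the same moments as $U$, so it realizes $s$.

Finally, $s$ determines the moments, and a coisometric realization satisfies $\iota^*U^mU^{*n}\iota=K_{m-n}$ for $m,n\ge0$. If $U,U'$ are two closely outer connected ones, the map $U^{*n}\iota v\mapsto U'^{*n}\iota v$ therefore extends to a surjective isometry. This isometry fixes $\Oc$ and intertwines $U^*$ with $U'^*$, hence also $U$ with $U'$. For closely connected unitary realizations, use $n\in\mathbb Z$.
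\end{proof}

\begin{Rk}\label{quat}
Let the coefficients of $s$ lie in the quaternions $\mathbb H\subset\Oc$. The proof of Lemma \ref{lie}(a) shows that $L_{\hat s(z)}$ has the same norm on $\mathbb H\otimes\mathbb C$ as on $\OC$. So $s$ is a Schur multiplier in the sense of \cite{acs} exactly when it is an octonionic Schur function. We can then take $J$ with values in $\mathbb H$, and replace $\Ks$ by $L^2(\mu;\mathbb H)$. The operators $U$ and $V^*$ and the intertwining maps become right linear, and we recover \cite[Theorem 7.2]{acs}.
\end{Rk}

\begin{Rk}
In the uniqueness statement, $W$ cannot be required to have the form $W_0\otimes I$. For $s=0$, the measure $\mu$ is normalized Lebesgue measure and one may take either $J\equiv e_1$ or $J\equiv e_2$. The component $U_1$ vanishes for the second choice and not for the first.
\end{Rk}

\section{Failure of the literal analogue}\label{sharp}

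We first show that symmetry cannot be omitted from Theorem \ref{main}$(3)$.

\begin{Tm}\label{sqrt2}
If the coefficients of $s$ are given by \eqref{weak} for some colligation, then $|s|\le\sqrt2$ on $\B$. The value $\sup_\B|s|=\sqrt2$ occurs for a para-linear unitary colligation with $\Hs=\Oc^{13}$.
\end{Tm}

\begin{proof}
If $\hat s(z)=S_U(z)1=\alpha+i\beta$, then $|\alpha|^2+|\beta|^2\le1$, and so $|\alpha+J\beta|\le\sqrt2$.

Choose orthonormal $a,b,c\in\mathbb S$ with $c\perp ab$. The matrix $G=L_aL_bL_c$ is a symmetric involution, and $g=G1$ lies in $\mathbb S$ because $\operatorname{Re}(a(bc))=\operatorname{Re}((ab)c)=0$. Put $Q_\pm=(I\pm G)/2$. For $x\in\mathbb S$ consider the para-linear unitary matrix
\[
R_x=\frac12\begin{pmatrix}I+L_x&I-L_x\\ I-L_x&I+L_x\end{pmatrix}.
\]
Then
\[
R:=R_aR_bR_c=\begin{pmatrix}Q_+&Q_-\\Q_-&Q_+\end{pmatrix},\qquad
R\begin{pmatrix}I&0\\0&zI\end{pmatrix}R=\begin{pmatrix}Q_++zQ_-&0\\0&Q_-+zQ_+\end{pmatrix}.
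\]
The function $zR_x$ is the transfer function of $\left(\begin{smallmatrix}0&R_x\\ I&0\end{smallmatrix}\right)$, and $\operatorname{diag}(I,zI)$ is that of a permutation of $\Oc^3$. Connect seven such systems in series to obtain $z^6R\operatorname{diag}(I,zI)R$, and feed the second output back into the second input. The result is a unitary colligation with state space $\Oc^{13}$. It is para-linear, since a signal passes through at most one $R_x$ in each time step. The two channels are uncoupled, so its transfer function is $z^6(Q_++zQ_-)$. Now \eqref{weak} gives
\[
s(p)=\tfrac12p^6(1+g)+\tfrac12p^7(1-g).
\]
At the boundary point $p=g$ this equals $-(1+g)$, which has modulus $\sqrt2$.
\end{proof}

The second obstruction concerns minimality, and does not involve symmetry.

\begin{Tm}\label{nogo}
There is a Schur function, with rational stem function, which is not realized by any closely outer connected para-linear coisometric colligation.
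\end{Tm}

The idea is that a para-linear coisometry remains a coisometry when $L_7$ is replaced by $-L_7$. Our examples do not involve $e_7$. However, a spectral factor attached to them contains a multiple of $L_1L_2L_3L_4=\pm L_5L_6L_7$, and changing the sign of this term will violate Bessel's inequality.

For $k=1,2,3$ let
\[
\mu_k=a_k+ib_k=3^{-k}(2+i),\qquad \Lambda_k=a_kI+b_kL_{2k-1}L_{2k}.
\]
The $\Lambda_k$ commute. For $t\in\R^3$ put $K_0=I$ and, for $n\ge1$,
\begin{equation}\label{example}
K_n=\sum_{k=1}^3t_kL_{2k-1}\Lambda_k^{n-1}=L_{c_n},\qquad
c_n=\sum_{k=1}^3t_k\bigl(\operatorname{Re}(\mu_k^{n-1})e_{2k-1}-\operatorname{Im}(\mu_k^{n-1})e_{2k}\bigr).
\end{equation}
On the unit circle set $\Delta(z)=I+\sum_{n\ge1}(z^n-z^{-n})K_n$.

\begin{La}\label{factor}
For $t$ in a small ball around $0$ we have $\Delta=\Phi^*\Phi$ on the circle, where $\Phi(z)=\sum_{n\ge0}z^n\Phi_n$ has real matrix coefficients and $\Phi^{\pm1}\in H^\infty$. The $\Phi_n$ are real analytic in $t$, lie in the algebra generated by the $K_n$, and $\Phi\to I$ as $t\to0$. Moreover:

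{\rm(a)} $\Phi_0=\rho I$ with $\rho>0$, and $\Phi\Phi^t$ is scalar. In particular the lift of $\Phi_1$ lies in $\Cl_{\le2}$.

{\rm(b)} Let $\sigma(t)\in\Lambda^2\R^7$ be the degree two part of this lift. Then $\sigma\wedge\sigma\wedge\sigma\neq0$ for a dense set of $t$, and $\sigma\wedge\sigma\ne0$ at $t=(\epsilon,\epsilon,0)$ for all small $\epsilon\ne0$.
\end{La}

\begin{proof}
Work in the Wiener algebra of Fourier series with real matrix coefficients. Let $Q$ delete the negative powers and halve the constant term. For small $t$ the equation
\[
\phi=Q(\Delta-I-\phi^*\phi)
\]
has a small solution, obtained by iteration and analytic in $t$. Then $\Phi=I+\phi$ has the properties listed before (a), and $\Phi_0$ is positive definite.

We have $\Delta=I+iL_m$ with $m$ purely imaginary, so $\Delta\Delta^t=(1-|m|^2)I=|h|^2I$. Here $h$ is a scalar outer function with $h^{\pm1}\in H^\infty$ and $h(0)>0$. The identity $\Phi^*\Phi\Phi^t\overline\Phi=|h|^2I$ shows that $T=\Phi\Phi^t/h$ satisfies $T\overline T=I$. As $T^{\pm1}\in H^\infty$, the function $T$ is constant. It equals the positive definite real matrix $\Phi_0^2/h(0)$, so $T=I$. In particular $\Phi_0$ and $\Phi_1+\Phi_1^t$ are scalar, and (a) follows.

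The iteration gives $\Phi_1=K_1-\sum_{n\ge1}K_n^tK_{n+1}+O(|t|^3)$. Hence $\sigma=\sigma_2+O(|t|^3)$, where $\sigma_2=\sum_{n\ge1}c_n\wedge c_{n+1}$. Write $c_n=\sum_{j=1}^6x_j^{n-1}v_j$, where $x_{2k-1}=\mu_k$, $x_{2k}=\bar\mu_k$, and $v_{2k-1},v_{2k}$ are $\frac12t_k(e_{2k-1}\pm ie_{2k})$. Then
\[
\sigma_2=\sum_{j<l}\frac{x_l-x_j}{1-x_jx_l}\,v_j\wedge v_l .
\]
By Schur's identity \cite[Section 2]{stembridge}, the Pfaffian of the matrix $\bigl(\frac{x_l-x_j}{1-x_jx_l}\bigr)$ of any even order is the product of its entries with $j<l$. It is nonzero, since the $x_j$ are distinct. So $\sigma_2$ has rank $6$ if $t_1t_2t_3\ne0$, and rank $4$ if $t_1t_2\ne0=t_3$. This gives (b), because a real analytic function which is not identically zero is nonzero on a dense set.
\end{proof}

Consider the backward shift on the real Hardy space of $\R^8$-valued series, with $\iota v=\Phi v$. Since $\Delta=\Phi^*\Phi$, the map $\iota$ is isometric and the moments are the $K_n$. Since $\Phi^{-1}\in H^\infty$, this coisometric colligation is closely outer connected. By Lemma \ref{moments} and \eqref{example}, it realizes a Schur function $s_t$ with rational stem function. We call it the \emph{model}. In the model, $I-U^*U$ is the projection onto the constants, and the constant term of $U^n\iota v$ is $\Phi_nv$.

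For a real $8\times8$ matrix $X$ with lift $\tilde X$, put $X^r=\pi r(\tilde X)$. For $0\le j,l\le2$ define
\begin{equation}\label{gram}
G_{0l}=K_l,\qquad G_{j0}=K_j^t,\qquad G_{jl}=G_{j-1,l-1}-(\Phi^r_{j-1})^t\Phi^r_{l-1}\quad(j,l\ge1).
\end{equation}

\begin{La}\label{flip}
Suppose that $\sigma\wedge\sigma\wedge\sigma\ne0$ at $t$, and that $s_t$ has a closely outer connected para-linear coisometric realization $U$. Then
\begin{equation}\label{bessel}
\bigl[(\Phi_j^r)^t\Phi_l^r\bigr]_{j,l=0}^2\le\bigl[G_{jl}\bigr]_{j,l=0}^2 .
\end{equation}
\end{La}

\begin{proof}
By Theorem \ref{main}, $U$ is equivalent to the model. Put $\tilde U=\sum U_j\otimes\gamma_j$, and let $\tilde\iota\in\Ks_0\otimes\Cl$ be the distinguished unit vector of $\Ks_0$ tensored with $1$. We apply $\pi$ and $\pi r$ to the second factor.

\emph{Step 1: the defect of $\tilde U$.} Since $\pi$ is injective on $\Cl_{\le2}$, we have $\tilde U\tilde U^*=I$. So $\tilde P=I-\tilde U^*\tilde U$ is a projection with coefficients in $\Cl_{\le2}$. The projection $\pi(\tilde P)$ has rank $8$. The operator coefficients of $\tilde P$ are partial traces of finite rank operators, and so have finite rank. Only the coefficient of $1$ contributes to the trace, so $\pi r(\tilde P)$ also has rank $8$.

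The element $\tilde\iota^*\tilde P\tilde\iota$ is the lift of $\Phi_0^t\Phi_0$, and therefore equals $\rho^2$. Hence $\eta=\rho^{-1}\tilde P\tilde\iota$ satisfies $\eta^*\eta=1$. Comparing ranks under $\pi$ and under $\pi r$ gives $\tilde P=\eta\eta^*$. In the model, $\pi(\eta)$ is the inclusion of the constants, so
\begin{equation}\label{eta}
\pi(\eta^*\tilde U^n\tilde\iota)=\Phi_n .
\end{equation}

\emph{Step 2: $\eta$ has degree at most one.} For $k\in\Ks_0$ write $\eta(k)=\langle\eta,k\rangle=a+v+\beta$, in degrees $0,1,2$. The element $\eta(k)\eta(k)^*=a^2-(v+\beta)^2$ equals $\langle\tilde Pk,k\rangle$, and so lies in $\Cl_{\le2}$. Therefore $v\wedge\beta=0$ and $\beta\wedge\beta=0$. This says that the bivector $e_0\wedge v+\beta\in\Lambda^2\R^8$ is decomposable.

As $k$ varies, these bivectors form a linear space. Any two of the corresponding planes share a line, so the planes either all contain one line or all lie in one three-dimensional space. Thus the linear space is contained in $u\wedge\R^8$ for a unit vector $u$, or in $\Lambda^2E$ with $\dim E=3$.

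By \eqref{eta}, the lift of $\Phi_1$ is $\tilde\Phi_1=\eta^*\tilde U\tilde\iota$. It is a finite sum of terms $\eta(k)^*y$, with $y=y_0+\vec y\in\Cl_{\le1}$.

Suppose the linear space lies in $\Lambda^2E$, and choose a plane $F\subset E\cap e_0^\perp$. Then $\Lambda^2E=F\wedge E$, so always $v\in F$ and $\beta\in F\wedge\R^7$. The degree two part of $\eta(k)^*y$ is $-y_0\beta-v\wedge\vec y$. Hence $\sigma\in F\wedge\R^7$ and $\sigma\wedge\sigma\wedge\sigma=0$, contrary to the hypothesis.

So the linear space lies in $u\wedge\R^8$. Identify $\R^8$ with $\Cl_{\le1}$. For $x\in\Cl_{\le1}$, the product $xu^*$ has scalar part $\langle x,u\rangle$ and associated bivector $u\wedge x$. Hence $\eta(k)=x(k)u^*$ with $x(k)\in\Cl_{\le1}$, and so $u^*\tilde\Phi_1\in\Cl_{\le2}$. By Lemma \ref{factor}(a), the degree three part of $u^*\tilde\Phi_1$ is $-\vec u\wedge\sigma$. As $\sigma$ is not decomposable, $\vec u=0$. Thus $u=\pm1$ and $\eta\in\Ks_0\otimes\Cl_{\le1}$.

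\emph{Step 3: the reflected colligation.} For $n\le2$ the element $\eta^*\tilde U^n\tilde\iota$ now lies in $\Cl_{\le3}$, so it is the lift of $\Phi_n$. Likewise $\tilde\iota^*\tilde U^n\tilde\iota$ is the lift of $K_n$. Hence $U'=\pi r(\tilde U)$ and the isometry $\eta'=\pi r(\eta)$ satisfy
\[
U'^*U'=I-\eta'\eta'^*,\qquad \eta'^*U'^n\iota=\Phi_n^r,\qquad\iota^*U'^n\iota=K_n^r=K_n\qquad(n\le2).
\]
Consequently $G_{jl}=(U'^j\iota)^*U'^l\iota$, and \eqref{bessel} follows from $\eta'\eta'^*\le I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Condition \eqref{bessel} is closed in $t$. By Lemmas \ref{factor}(b) and \ref{flip}, it is enough to show that it fails at $t=(\epsilon,\epsilon,0)$ for small $\epsilon\ne0$.

At such a point the $\Phi_n$ lie in the algebra generated by $L_1,\dots,L_4$. Let $\kappa$ be the coefficient of $\Gamma=L_1L_2L_3L_4=\pm L_5L_6L_7$ in $\Phi_2$. By Lemma \ref{factor}(a),
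\[
\Phi_0^r=\Phi_0,\qquad\Phi_1^r=\Phi_1,\qquad\Phi_2^r=\Phi_2-2\kappa\Gamma ,
\]
and $\rho(\Phi_2+\Phi_2^t)+\Phi_1\Phi_1^t$ is scalar. Taking the $\Gamma$-component of the latter gives $2\rho\kappa\,\gamma_1\gamma_2\gamma_3\gamma_4=\sigma\wedge\sigma$. So $\kappa\ne0$. Since \eqref{gram} involves only $\Phi_0^r$ and $\Phi_1^r$, we have $G_{jl}=(U^j\iota)^*U^l\iota$, where $U$ is the model.

Put $M_0=\Lambda_1\Lambda_2$, $M_1=-\Lambda_1-\Lambda_2$ and $M_2=I$, and let $M(z)=\sum_{l=0}^2z^{-l-1}M_l$. We have $\sum_l\Lambda_k^lM_l=0$ for $k=1,2$, and so $\sum_lK_{n+l+1}M_l=0$ for all $n\ge0$. Thus $\Delta M$ contains only negative powers of $z$, and so does $\Phi M=(\Phi^*)^{-1}\Delta M$. This means that $y=\sum_lU^l\iota M_l$ satisfies $Uy=0$. Hence $y$ is the constant $Y=\sum_l\Phi_lM_l$, and
\[
\sum_{j,l}M_j^tG_{jl}M_l=Y^tY .
\]
If \eqref{bessel} held, we would get $(Y-2\kappa\Gamma)^t(Y-2\kappa\Gamma)\le Y^tY$, and therefore $\kappa(\Gamma Y+Y^t\Gamma)\ge0$. But $Y\to\Lambda_1\Lambda_2$ as $\epsilon\to0$, so
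\[
\Gamma Y+Y^t\Gamma\longrightarrow2(a_1a_2\Gamma+b_1b_2I)=2b_1b_2(4\Gamma+I).
\]
The limit has eigenvalues of both signs, because $\Gamma$ is a traceless symmetric involution. Since $\kappa\ne0$, this is a contradiction for small $\epsilon$.
\end{proof}

\section{Realization on subsets and Nevanlinna--Pick interpolation}\label{interp}

By \eqref{stem}, a value of $s$ at a non-real point determines only half of the stem function there. We shall multiply $\hat s$ by a matrix function which preserves the Lie norm on the circle and removes the unknown half.

Let $E\subset\B$ be finite, let $f:E\to\Oc$, and put
\[
Z=\{x\pm iy:\ x+Jy\in E\text{ for some }J\in\mathbb S\}\subset\mathbb D .
\]
We call $f$ \emph{consistent} if, for each $\zeta=x+iy\in Z$ with $y\ge0$, there is $\omega_\zeta=\alpha+i\beta\in\OC$ such that
\[
\alpha+J\beta=f(x+Jy)\qquad\text{whenever }x+Jy\in E .
\]
For $y=0$ this forces $\beta=0$. We put $\omega_{\bar\zeta}=\omega_\zeta^\sharp$. Consistency is necessary for interpolation by \eqref{stem}, and it is automatic if no sphere $x+\mathbb Sy$ contains three points of $E$.

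The vector $\omega_\zeta$ is unique, except when $y>0$ and the sphere contains exactly one point of $E$. List these exceptional points as $p_k=x_k+J_ky_k$ with $y_k>0$, $1\le k\le m$, and put $\zeta_k=x_k+iy_k$. Then $\omega_{\zeta_k}$ is determined modulo
\[
W_k=\{\alpha+i\beta:\ \alpha+J_k\beta=0\}=\ker(L_{J_k}+iI),
\]
and one may take $\omega_{\zeta_k}=f(p_k)$. The space $W_k$ is \emph{maximal isotropic}: it has dimension $4$ and the bilinear form $v^tw$ vanishes on it.

Let $b_\zeta(z)=(z-\zeta)/(1-z\bar\zeta)$. Define recursively
\begin{equation}\label{theta}
\Theta_k=b_{\zeta_k}(I-Q_k)+b_{\bar\zeta_k}Q_k,
\end{equation}
where $Q_k$ is the orthogonal projection of $\mathbb C^8$ onto $(\Theta_1\cdots\Theta_{k-1})(\zeta_k)^{-1}W_k$. Put $\Theta=\Theta_1\cdots\Theta_m$ and $b=\prod_kb_{\zeta_k}b_{\bar\zeta_k}$. These depend only on $E$ and its ordering. The \emph{Pick matrix} of a consistent $f$ is
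\begin{equation}\label{pickmatrix}
P(f)=\left[\frac{I-L_{g_\zeta}L_{g_\xi}^*}{1-\zeta\bar\xi}\right]_{\zeta,\xi\in Z},\qquad g_\zeta=\Theta(\zeta)^t\omega_\zeta .
\end{equation}
Lemma \ref{thetalemma} below shows that it does not depend on the choice of the $\omega_\zeta$.

\begin{Tm}\label{pick}
Let $\Omega$ be any subset of $\B$ and let $f:\Omega\to\Oc$. The following are equivalent.

$(1)$ $f$ is the restriction of a Schur function.

$(2)$ There is a symmetric para-linear unitary colligation such that, for all $p\in\Omega$,
\[
f(p)=D1+\sum_{n\ge1}p^n(CA^{n-1}B1).
\]

$(3)$ For every finite $E\subset\Omega$, the restriction $f|_E$ is consistent and $P(f|_E)\ge0$.

If $\Omega$ is finite, it suffices to check $(3)$ for $E=\Omega$. In that case the Schur function in $(1)$ is unique if and only if $P(f)$ is singular.
\end{Tm}

\begin{La}\label{thetalemma}
The function $\Theta$ has real Taylor coefficients, and $\Theta^t\Theta=\Theta\Theta^t=bI$. On the unit circle its values are unimodular multiples of real orthogonal matrices. Moreover $\ker\Theta(\zeta_k)^t=W_k$ for every $k$.
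\end{La}

\begin{proof}
The orthogonal projection $Q$ onto a maximal isotropic subspace satisfies $Q^t=\overline Q=I-Q$. Suppose that $Q_k$ is such a projection. Then
\[
\overline{\Theta_k(\bar z)}=\Theta_k(z),\qquad \Theta_k^t\Theta_k=b_{\zeta_k}b_{\bar\zeta_k}I .
\]
For $|z|=1$ we can write $\Theta_k(z)=e^{i\varphi}(e^{i\psi}\overline{Q_k}+e^{-i\psi}Q_k)$, and the matrix in parentheses is real and unitary.

We now argue by induction. If $Q_1,\dots,Q_{k-1}$ project onto maximal isotropic subspaces, then $(\Theta_1\cdots\Theta_{k-1})(\zeta_k)$ multiplies the bilinear form by a nonzero scalar. So the range of $Q_k$ is maximal isotropic as well. This proves the first two assertions.

At $\zeta_k$, the factor $\Theta_k$ is a nonzero multiple of $Q_k$ and all other factors are invertible. Hence $\Theta(\zeta_k)$ has range $W_k$. The kernel of its transpose is the annihilator of $W_k$ for the bilinear form, which is $W_k$ itself.
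\end{proof}

\begin{proof}[Proof of Theorem \ref{pick}]
The equivalence of $(1)$ and $(2)$ is Theorem \ref{main}. The Schur functions form a compact set for locally uniform convergence. So $(1)$ holds as soon as it holds on every finite subset, and we may assume that $\Omega=E$ is finite and $f$ is consistent.

The matrix $\Theta(\zeta)$ is invertible for $\zeta\ne\zeta_k,\bar\zeta_k$. By \eqref{stem} and Lemma \ref{thetalemma}, a series $s$ extends $f$ if and only if the stem function $G=\Theta^t\hat s$ satisfies
\begin{equation}\label{full}
G(\zeta)=g_\zeta\qquad(\zeta\in Z).
\end{equation}
If $s$ is bounded, then $\|G\|=\|\hat s\|$ almost everywhere on the circle, and hence
\begin{equation}\label{norms}
\sup_{\mathbb D}\|L_G\|=\sup_\B|s| .
\end{equation}

We use the matrix Nevanlinna--Pick theorem \cite{bgr}: a holomorphic matrix function $X$ on $\mathbb D$ with $\|X\|\le1$ and prescribed values $X_\zeta$ at finitely many points exists if and only if $\bigl[(I-X_\zeta X_\xi^*)/(1-\zeta\bar\xi)\bigr]\ge0$.

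If a Schur function extends $f$, then $X=L_G$ shows that $P(f)\ge0$. Conversely, let $P(f)\ge0$, and choose a contractive $X$ with $X(\zeta)=L_{g_\zeta}$ on $Z$. Put
\[
G(z)=\tfrac12\bigl(\Pi X(z)+(\Pi X(\bar z))^\sharp\bigr).
\]
This is a stem function, and $\|G\|\le1$ by Lemma \ref{lie}(c). It satisfies \eqref{full} because $g_{\bar\zeta}=g_\zeta^\sharp$. The zeros of $b$ are simple, and at each of them $\Theta(\zeta)G(\zeta)=b(\zeta)\omega_\zeta=0$. So $\hat s=\Theta G/b$ is a bounded stem function with $\Theta^t\hat s=G$. By \eqref{full} and \eqref{norms}, $s$ is a Schur function which extends $f$.

We turn to uniqueness. If $P(f)>0$, then $P(cf)\ge0$ for some $c>1$, so $f$ has an extension bounded by $1/c$. Adding small multiples of a nonzero real polynomial which vanishes on $Z$ gives infinitely many Schur extensions.

Now let $P(f)\ge0$ have a nonzero null vector $(v_\xi)_{\xi\in Z}$. In $H^2(\mathbb C^8)$ put
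\[
u(z)=\sum_{\xi\in Z}\frac{v_\xi}{1-z\bar\xi},\qquad u'(z)=\sum_{\xi\in Z}\frac{L_{g_\xi}^*v_\xi}{1-z\bar\xi}.
\]
Then $\|u'\|=\|u\|\ne0$. For any Schur extension $s$, multiplication by $L_G$ is a contraction whose adjoint maps $u$ to $u'$. Equality of the norms forces $L_Gu'=u$. So two extensions $s,s'$ satisfy $L_{\Theta^t(\hat s-\hat s')}u'=0$. For all but finitely many $x\in(-1,1)$, the octonion $\Theta(x)^t(s(x)-s'(x))$ therefore acts singularly by left multiplication. It must vanish, since $\Oc$ is a division algebra. As $\Theta(x)$ is invertible, $s=s'$.
\end{proof}

\section{Concluding remarks}

With Theorem \ref{main}, the realization of scalar Schur functions on the ball is available over $\mathbb C$, $\mathbb H$ and $\Oc$. We mention three questions which the present paper does not settle.

$(1)$ Theorem \ref{nogo} shows that a closely outer connected para-linear coisometric realization need not exist. We have not characterized the Schur functions which have one.

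$(2)$ We have treated only $\Oc$-valued functions. Lemma \ref{lie}(b), on which Lemma \ref{herglotz} rests, has no evident analogue for octonionic matrices, so the matrix-valued case seems to need another idea.

$(3)$ It would be of interest to find octonionic versions of the Pontryagin space realizations of \cite{pontryagin} and of the multivariable results of \cite{gleason}.

\end{document}
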